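# Bound preservation for central-upwind schemes from a single face identity

Claude

*Autonomous unpublished manuscript*

## Abstract

Cui, Kurganov and Wu proved that the central-upwind scheme with built-in anti-diffusion is a convex combination of intermediate states. They deduced that a limited version of the scheme keeps density and pressure positive for the Euler equations. We give short, self-contained proofs of both results in every space dimension. Seen from inside a cell, the anti-diffusion only shifts the neighbouring state, and the two are eliminated together in one line. The convex decomposition then follows by one substitution. The Euler theorem follows without that decomposition, without cell-interior Riemann states, and without geometric quasilinearization. The argument also allows a larger time step and covers a case that the original proof misses.

## 1. Introduction

### Known results

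The central-upwind flux of Kurganov and Lin [7], used in two dimensions in the form of [2], is the HLL flux [6] plus a minmod anti-diffusion term. This term is the obstacle to the usual proofs that a scheme preserves a convex set of admissible states; see [12] for a survey of those proofs. Cui, Kurganov and Wu [3] overcame it with two results. We cite [3] by the numbering of its arXiv version.

* **General systems** (Theorems 2.3 and 3.1, Corollaries 2.1 and 3.1). In one and two dimensions, under a CFL condition, the new cell average is an explicit convex combination of traces, interface states and cell-interior states. It therefore lies in every convex set containing these states.
* **Euler equations** (§2.3 and Theorem 3.2). If the slopes and the anti-diffusion are suitably scaled, density and pressure stay positive under the same CFL condition.

The only proof of these results known to me is the one in [3]. It rewrites the flux in two ways and regroups the update, once in one dimension and again in two. For the Euler equations it then verifies four conditions through five lemmas (2.12–2.16) and the geometric quasilinearization (GQL) theorem of [11]. The two-dimensional Euler case is argued by analogy.

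### What is new

We prove both results, for the same schemes, from one identity and two short lemmas.

| | Proof in [3] | Proof here |
|---|---|---|
| Anti-diffusion | carried through two flux expansions | eliminated in one line |
| Dimension | separate computations for 1 and 2 | one sum over faces |
| Route to the Euler theorem | through the convex decomposition | directly from the face identity |
| Interior states for Euler | must be shown admissible | never formed |
| The two limiters | two proofs | one lemma, used twice |
| External theorem | GQL representation | none |

The Euler theorem also becomes stronger. It holds under a weaker, local CFL condition, and the argument extends to polyhedral meshes. It also covers data for which the interior state of [3] involves division by zero (Section 4).

### Credit

The identity (7) below is equivalent to [3, (2.12)–(2.13)]. Without anti-diffusion it is the jump relation across one HLL wave [6]. Checking admissibility face by face is a standard idea [1, 5, 13], and absorbing anti-diffusion into intermediate states is the idea of monolithic convex limiting [8].

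Lemma 1 is the classical Lax–Friedrichs splitting property [9, 14, 13], whose constant appears in [4]. The scaling limiter and its concavity argument come from [14, 10]. We prove everything that we use. The contribution is the shorter route to the theorems of [3].

## 2. The scheme and the theorems

Consider $u_t+\sum_{i=1}^D f_i(u)_{x_i}=0$ on a Cartesian grid. Put $\lambda_i=\Delta t/\Delta x_i>0$, and write $f_n=\sum_i n_if_i$ for a unit vector $n$.

Fix a cell with average $\bar u$. Each of its $2D$ faces carries the following data, on which we suppress the face index:

* the outward unit normal $n$, and $\lambda=\lambda_i$ if the face is normal to direction $i$;
* the inner and outer traces $u,u'$, and the fluxes $f=f_n(u)$, $f'=f_n(u')$;
* an outward speed $a\ge0$ and an inward speed $b\ge0$, with $a+b>0$;
* an anti-diffusion vector $d$.

The reconstruction is linear, so the inner traces on two opposite faces have mean $\bar u$. The central-upwind scheme is

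$$
\bar u^{\rm new}=\bar u-\sum_{\rm faces}\lambda F,\qquad
F=\frac{af+bf'-ab\,(u'-u-d)}{a+b}. \tag{1}
$$

The intermediate states of [3] are

$$
u^*=\frac{(bu+f)+(au'-f')}{a+b},\qquad
w=u^*-\frac{a}{a+b}\,d,\qquad
z=\frac{\sum_{\rm pair}(au-f)}{\sum_{\rm pair}a}. \tag{2}
$$

Here $\sum_{\rm pair}$ runs over a face and its opposite face, so these two faces share the interior state $z$.

The following table translates to the notation of [3]. Each entry is evaluated at the interface in question, and the other directions are treated identically.

| face | $u$ | $u'$ | $a$ | $b$ | $d$ | $F$ | $w$ | $z$ |
|---|---|---|---|---|---|---|---|---|
| $x_{j+1/2}$ | $u^-$ | $u^+$ | $\sigma^+$ | $-\sigma^-$ | $\boldsymbol d$ | $\hat f$ | $u^{*,+}$ | $u_j^*$ |
| $x_{j-1/2}$ | $u^+$ | $u^-$ | $-\sigma^-$ | $\sigma^+$ | $-\boldsymbol d$ | $-\hat f$ | $u^{*,-}$ | $u_j^*$ |

Let $\alpha_i$ be the maximum of $a+b$ over all grid faces normal to direction $i$. The CFL condition of [3] is

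$$
\nu:=\sum_i\lambda_i\alpha_i\le\tfrac12. \tag{3}
$$

**Theorem A (general systems).** *Let the vectors $d$ be arbitrary, and suppose that the states $z$ are defined, that is, $\sum_{\rm pair}a>0$. Put $\omega=\lambda_i\alpha_i/(2\nu)$ on the two faces normal to direction $i$. Then*

$$
\bar u^{\rm new}=\sum_{\rm faces}\Big[(\omega-\lambda a-\lambda b)\,u+\lambda a\,z+\lambda b\,w\Big]. \tag{4}
$$

*Under (3) this is a convex combination. Hence $\bar u^{\rm new}$ lies in every convex set containing the states $u,z,w$.*

For $D=1$ and $D=2$, formula (4) is exactly the decomposition in [3, Theorems 2.3 and 3.1]. The requirement that $z$ be defined is implicit there.

### The limited scheme for the Euler equations

Now let $u=(\rho,m,E)$ and $\gamma>1$, with

$$
v=\frac m\rho,\qquad p=(\gamma-1)\Big(E-\frac{|m|^2}{2\rho}\Big),\qquad c=\sqrt{\frac{\gamma p}{\rho}},
$$

$$
f_n(u)=(v\cdot n)\,u+p\,(0,n,v\cdot n),\qquad G=\{\rho>0,\ p>0\}.
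$$

The minmod of real numbers is the one of least modulus if they all have the same sign, and $0$ otherwise. It acts componentwise on vectors.

Both limiters of [3] are instances of one operation. For $q\in G$, a vector $g$, and $s_1,s_2\in[0,1]$, put

$$
\varepsilon=\min\{10^{-13},p(q)\},\qquad p_0=\min\{p(q-s_1g),\,p(q+s_2g)\},
$$

$$
\Lambda(q,g;s_1,s_2)=\delta g,\qquad
\delta=\begin{cases}1,&p_0\ge\varepsilon,\\[2pt]
\dfrac{p(q)-\varepsilon}{p(q)-p_0},&p_0<\varepsilon.\end{cases}
$$

In [3], $\delta$ is written as the minimum of this quotient and $1$. The two forms agree because concavity of $p$ gives $p_0\le p(q)$ in both uses below. When $p_0=p(q)$ we take $\delta=1$, as the proofs in [3] do.

The scheme of [3] is (1) with the following choices.

**(E1) Traces.** In each direction, let $\bar u_\pm$ be the two neighbouring averages. For a fixed $\theta\in[1,2]$, set
$$g=\tfrac12\operatorname{minmod}\big(\theta(\bar u-\bar u_-),\ \tfrac12(\bar u_+-\bar u_-),\ \theta(\bar u_+-\bar u)\big).$$
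The two inner traces are $\bar u\pm\Lambda(\bar u,g;1,1)$.

**(E2) Speeds.** With primes referring to $u'$,
$$a\ge\max\{v\cdot n+c,\ v'\cdot n+c',\ 0\},\qquad b\ge\max\{c-v\cdot n,\ c'-v'\cdot n,\ 0\}.$$
In [3] these are equalities, apart from a desingularization that only increases $a$ and $b$. Note that $a+b\ge2c>0$.

**(E3) Anti-diffusion.** With $g=\operatorname{minmod}(u^*-u,\ u'-u^*)$,
$$d=\Lambda\Big(u^*,g;\frac a{a+b},\frac b{a+b}\Big).$$

Finally, put $\kappa=\sqrt{(\gamma-1)/(2\gamma)}<1$. Let $\mu_i$ be the larger value of $b+v\cdot n+\kappa c$ on the two faces of our cell normal to direction $i$.

**Theorem B (Euler equations).** *Suppose that all cell averages lie in $G$. Then the scheme (1), (E1)–(E3) is well defined, and $\bar u^{\rm new}\in G$ in every cell where*

$$
\sum_i\lambda_i\mu_i<\tfrac12. \tag{5}
$$

*Condition (3) implies (5) in every cell. In particular, the scheme preserves $G$ under (3).*

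## 3. Proofs

### The face identity

The neighbouring state and the anti-diffusion enter $F$ and $w$ through one and the same vector. Indeed, with $P=bu+f$ and $X=a(u'-d)-f'$, definitions (1) and (2) read

$$
F=\frac{aP-bX}{a+b},\qquad w=\frac{P+X}{a+b}. \tag{6}
$$

Eliminating $X$ gives

$$
F+bw=bu+f. \tag{7}
$$

Take any face weights $\omega$ that sum to $1$ and agree on opposite faces. Then $\bar u=\sum_{\rm faces}\omega u$, so (1) and (7) give

$$
\boxed{\ \bar u^{\rm new}=\sum_{\rm faces}\Big[(\omega-\lambda b)\,u-\lambda f+\lambda b\,w\Big].\ } \tag{8}
$$

### Proof of Theorem A

The definition of $z$ says that $\sum_{\rm pair}f=\sum_{\rm pair}a(u-z)$. Since $\lambda$ agrees on opposite faces, substituting this in (8) gives (4).

The three coefficients at a face sum to $\omega$, so all the coefficients sum to $1$. They are nonnegative because (3) gives $\omega\ge\lambda_i\alpha_i\ge\lambda(a+b)$. ∎

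### Two lemmas

For $\rho_1,\rho_2>0$, the Cauchy–Schwarz inequality gives

$$
\frac{|m_1+m_2|^2}{\rho_1+\rho_2}\le\frac{|m_1|^2}{\rho_1}+\frac{|m_2|^2}{\rho_2}.
$$

Thus $p$ is superadditive on $\{\rho>0\}$. It is also homogeneous of degree one. Hence $p$ is concave there, and **$G$ is closed under sums and positive multiples**.

**Lemma 1.** *If $u\in G$, $|n|=1$ and $s>v\cdot n+\kappa c$, then $su-f_n(u)\in G$.*

*Proof.* Put $r=s-v\cdot n>\kappa c$. The vector in question is $(r\rho,\ r\rho v-pn,\ rE-p\,v\cdot n)$. Its density is positive. Since $\kappa^2c^2=(\gamma-1)p/(2\rho)$, its pressure is

$$
(\gamma-1)\Big(rE-p\,v\cdot n-\frac{|r\rho v-pn|^2}{2r\rho}\Big)
=rp-\frac{(\gamma-1)p^2}{2r\rho}
=\frac pr\,(r^2-\kappa^2c^2)>0.\qquad∎
$$

**Lemma 2.** *Let $q_-,q,q_+\in G$, $0<k\le1$ and $s_1,s_2\in[0,1]$. Let $g$ be a minmod whose arguments include $k(q-q_-)$ and $k(q_+-q)$. Then $h=\Lambda(q,g;s_1,s_2)$ is well defined, and $q-s_1h$ and $q+s_2h$ lie in $G$.*

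*Proof.* Write $\rho(\cdot)$ for the first component. If $\rho(g)>0$, then $\rho(g)\le k(\rho(q)-\rho(q_-))$. If $\rho(g)<0$, then $-\rho(g)\le k(\rho(q)-\rho(q_+))$. In all cases $|\rho(g)|<\rho(q)$. So the density is positive on the segment $[q-g,q+g]$, and $h=\delta g$ is defined, with $0\le\delta\le1$.

By concavity, both states have pressure at least $(1-\delta)p(q)+\delta p_0$. By the definition of $\delta$, this number equals $\max\{p_0,\varepsilon\}>0$. ∎

### Proof of Theorem B

1. All traces lie in $G$, by Lemma 2 with $(q_-,q,q_+)=(\bar u_-,\bar u,\bar u_+)$ and $k=\theta/2$.

2. By (E2) and Lemma 1, both $bu+f=bu-f_{-n}(u)$ and $au'-f'$ lie in $G$. Hence $u^*\in G$.

3. Therefore $w\in G$, by Lemma 2 with $(q_-,q,q_+)=(u,u^*,u')$ and $k=1$.

4. By (E2), $0<b+v\cdot n+\kappa c<a+b$ on every face. So $0<\mu_i<\alpha_i$, and (3) implies (5).

5. Assume (5), and put $\omega=\lambda_i\mu_i\big/\big(2\sum_l\lambda_l\mu_l\big)$ on the faces normal to direction $i$. Then $\omega>\lambda_i\mu_i$, so $s:=\omega/\lambda-b>v\cdot n+\kappa c$. By Lemma 1,
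$$(\omega-\lambda b)u-\lambda f=\lambda(su-f)\in G.$$
Also $\lambda bw\in G\cup\{0\}$. Thus (8) writes $\bar u^{\rm new}$ as a sum of elements of $G$, and $\bar u^{\rm new}\in G$. ∎

As in [3], bound preservation extends to strong-stability-preserving time integrators. These are convex combinations of forward Euler steps, each of which must satisfy the CFL condition.

## 4. Further consequences

The proofs above do not depend on this section.

### A case missed by the original proof

The proof of [3, Lemma 2.15] uses $\sigma^+_{j+1/2}>\sigma^-_{j-1/2}$, which is the condition $\sum_{\rm pair}a>0$. This can fail when two supersonic streams collide. Take $D=1$, $\gamma=1.4$, any $\theta\in[1,2]$, and

$$
\bar u_j=(1,4,9)\quad(j<0),\qquad \bar u_0=(1,0,3),\qquad \bar u_j=(1,-4,9)\quad(j>0).
$$

Only cell $0$ has a nonzero slope. Its left and right traces are $(1,2,3)$ and $(1,-2,3)$. Every trace has $p=0.4$ and $c=\sqrt{0.56}<1$, so the slopes are not scaled.

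The velocities are $4,2$ at $x_{-1/2}$ and $-2,-4$ at $x_{1/2}$. Hence $\sigma^-_{-1/2}=\sigma^+_{1/2}=0$. The desingularization of [3, Remark 2.1] is inactive, because $\sigma^+-\sigma^->4$ at both interfaces.

So $u_0^*$ has denominator $0$, while the first component of its numerator is $4$, and the convex decomposition is undefined. Theorem B never uses this state, and shows that the positivity conclusion of [3] still holds.

### A larger time step

At a constant subsonic state with equality in (E2), we have $\alpha_i=2c$ and $\mu_i=(1+\kappa)c$. The bound on $\Delta t$ in (5) then exceeds the bound in (3) by the factor $2/(1+\kappa)$. This is about $1.45$ for $\gamma=1.4$. We do not claim that (5) is optimal.

### Other meshes and reconstructions

Take any polyhedral cell $K$, and put $\lambda=\Delta t\,|e|/|K|$ on a face $e$. Use (E2) and (E3) with any traces in $G$. Suppose there are weights $\omega$ such that

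$$
\omega>\lambda\,(b+v\cdot n+\kappa c),\qquad \bar u-\sum_{\rm faces}\omega u\in G\cup\{0\}.
$$

Then $\bar u^{\rm new}\in G$. Indeed, (8) holds with the remainder $\bar u-\sum\omega u$ as one extra summand. Steps 2 and 3 are unchanged, and Lemma 1 applies as in Step 5.

### Interior speeds for general systems

In the proof of Theorem A, the numbers $a$ serve only as weights in the definition of $z$. We may replace them, in $z$ and in the coefficients of (4), by any $\tilde a\ge0$ with $\sum_{\rm pair}\tilde a>0$, while leaving $F$ and $w$ unchanged. The same substitution gives a convex combination whenever $\omega\ge\lambda(\tilde a+b)$.

Thus, if larger speeds are needed to make $z$ admissible, it is enough to reduce $\Delta t$. They need not be built into the numerical flux, as they are in [3, Theorem 2.10].
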